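\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[textwidth=16cm, textheight=24cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Apolar}{Apolar}
\DeclareMathOperator{\topf}{top}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Ibar}{\overline{I}}

\begin{document}

\title{Non-smoothability of the matrix multiplication algebras\\ via zero products}
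\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_n$ be the apolar algebra of the cubic $\tr(X^3)$ on $n\times n$ matrices
and let $\Abar_n$ be its quotient by the socle. Smoothability of either algebra
for infinitely many $n$ would imply that the exponent of matrix multiplication
is two. We prove that these algebras are smoothable exactly when $n\le 2$, and
that for $n\geq 3$ none of their tensor powers is smoothable. We also decide
smoothability for the analogous algebras of symmetric matrices and of
rectangular matrix multiplication, in all formats. No machine computation is
used.
\end{abstract}

{\small\noindent\textbf{keywords:} Hilbert scheme of points, smoothability,
apolar algebra, matrix multiplication.\\
\textbf{MSC classes:} 14C05, 13D10, 13H10, 15A69.}

\section{Introduction and notation}

Let $k$ be an algebraically closed field whose characteristic is not $2$ or
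$3$. A commutative $k$-algebra of finite dimension $d$ is \emph{smoothable} if
it is a flat limit of algebras isomorphic to $k^d$. M.~Bl\"aser and V.~Lysikov
proved that this happens precisely when its multiplication tensor has border
rank $d$, the least possible value (see \cite{BL}). Thus every bilinear map
which occurs inside a small smoothable algebra has small border rank.

The most important bilinear map to which one may try to apply this is matrix
multiplication. Its exponent $\omega$ is conjectured to be $2$; over
$\mathbb{C}$, the bound $\omega\le 9/4$ has recently been announced in
\cite{OAI}. L.~Chiantini, J.~Hauenstein, C.~Ikenmeyer, J.M.~Landsberg and
G.~Ottaviani showed that $\omega$ is also the exponent of the border rank of
the cubic form $\tr(X^3)$, where $X$ runs through all $n\times n$ matrices or
only through the symmetric ones (see \cite[Thm~1.1]{CHILO}). Denote the apolar
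algebras of these two cubics by $A_n$ and $A_n^s$, and their quotients by the
socle by $\Abar_n$ and $\Abar{}^s_n$. The Hilbert functions of $A_n$ and
$\Abar_n$ are
\[
(1,n^2,n^2,1)\qquad\text{and}\qquad(1,n^2,n^2).
\]
If either of them were smoothable for infinitely many $n$, then $\tr(X^3)$ would
have border rank at most $2n^2+2$ as a tensor for those $n$, and $\omega=2$
would follow. J.~Jelisiejew singles out $A_n$ and $\Abar_n$ in his list of open
problems as a direct link between smoothability and $\omega$ (see \cite{Jopen},
the discussion after Problem~XXXVI). So one asks for which $n$ they are
smoothable.

The answer is known for \emph{general} Gorenstein algebras with Hilbert function
$(1,m,m,1)$. In characteristic zero they are not smoothable when $m=6$ or
$m\geq 8$. This is due to A.~Iarrobino, J.~Emsalem and V.~Kanev for small $m$
(see \cite{IE} and \cite[Lem~6.21]{IK}) and to R.~Szafarczyk in general (see
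\cite{Szaf}). M.~Szachniewicz and P.~Oszer studied the quotients of such algebras
by the socle, and found non-reduced points of the Hilbert scheme among them (see
\cite{Szach}, \cite{Oszer}). However, smoothability is a closed condition, so
results on general cubics do not decide it for a form as special as $\tr(X^3)$.
For $m=6$ the smoothable locus is cut out by an invariant of degree ten (see
\cite{Jvsp}), and the machine evaluation of this invariant in \cite{CHILO}
settles the single case of $A_3^s$ over $\mathbb{C}$. We know of no earlier
result which covers infinitely many $n$.

In this paper we answer the question for every $n$. We say that a finite local
algebra $A$ \emph{keeps its Hilbert function} if, in each finite flat family of
algebras having $A$ as a fiber, all closed fibers near $A$ are local and have
the same Hilbert function as $A$. For $A\neq k$ this is much stronger than
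non-smoothability: not even one point can be split off.

\begin{mainthm}\label{main:A}
Each of the algebras $A_n$, $\Abar_n$, $A_n^s$, $\Abar{}^s_n$ is smoothable if
and only if $n\le 2$. For $n\geq 3$ each of them keeps its Hilbert function.
\end{mainthm}

Matrix multiplication can also be placed inside an algebra without being
symmetrised. For positive integers $l,m,n$ consider the graded algebra
\[
B_{l,m,n}=k\oplus(\Mat_{l\times m}\oplus\Mat_{m\times n})\oplus\Mat_{l\times n},
\]
in which the product of two elements $(x,y)$, $(x',y')$ of degree one is
$xy'+x'y$. Its Gorenstein counterpart is the apolar algebra $C_{l,m,n}$ of the
cubic $\tr(XYZ)$, where $X$, $Y$, $Z$ have sizes $l\times m$, $m\times n$,
$n\times l$.

\begin{mainthm}\label{main:B}
Each of the algebras $B_{l,m,n}$, $C_{l,m,n}$ is smoothable if and only if
$\min(l,m,n)=1$. For $l,m,n\geq 2$ each of them keeps its Hilbert function.
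\end{mainthm}

Since $\omega$ is an asymptotic invariant, smoothability of a tensor power of
one of these algebras would bound it just as well. Our last result rules this
out.

\begin{mainthm}\label{main:C}
Every tensor product of one or more of the non-smoothable algebras in
Theorems~\ref{main:A} and~\ref{main:B}, repetitions allowed, keeps its Hilbert
function.

Moreover, let $A$ be one of $A_n$, $A_n^s$ with $n\geq 3$, or one of
$B_{l,m,n}$, $C_{l,m,n}$ with $l,m,n\geq 2$. Then $A\otimes R$ is
non-smoothable for every finite algebra $R\neq 0$.
\end{mainthm}

By \cite{BL} it follows that no Kronecker power of the multiplication tensor of
any of these non-smoothable algebras has minimal border rank. This closes one
route to $\omega=2$; it does not give a lower bound on $\omega$.

\medskip
We now outline the proofs. Section~\ref{sec:prelim} collects standard facts. In
Section~\ref{sec:liftings} we reduce the study of all deformations of a graded
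algebra to those which add terms of lower degree to its equations. This is the
method of negative tangents of \cite{IE}, \cite{Sh} and \cite{Jelem}. For
$\Abar_n$ the tangent space test fails, and we need the set-theoretic refinement
used in \cite{JS} and \cite{Szach}. We prove the method in the form that we use
and then extend it to tensor products.

The main work is in Sections~\ref{sec:trace} and~\ref{sec:rect}. We never
compute the module of syzygies. We use only the obvious syzygy between two
relations $xy=0$ and $xz=0$. For $\tr(X^3)$, these syzygies turn a deformation
into a function on the idempotent matrices of rank one which is linear on the
orthogonal complement of each of them. We show that for $n\geq 3$ such a
function is linear, in analogy with A.M.~Gleason's theorem \cite{Gl}, and this
means that the deformation is a translation. The main theorems are deduced in
Section~\ref{sec:proofs}.

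\subsection*{Notation}

\noindent\begin{tabular}{p{2.8cm}p{12.2cm}}
$S$, $I$ & a graded polynomial ring and a homogeneous ideal of finite colength.\\
$E$ & the span of the variables of degree one in $S$.\\
$x\cdot y$ & the product in $S$ of $x,y\in E$.\\
$xy$, $x\circ y$ & for matrices, the matrix product and the sum $xy+yx$.\\
$v\alpha$ & the matrix product of a column $v$ and a row $\alpha$.\\
$\partial_c$ & the derivation of $S$ which restricts to $c$ on $E$.\\
$\topf(J)$ & the ideal of highest degree forms of elements of $J$.
\end{tabular}

\section{Preliminaries}\label{sec:prelim}

\subsection{Apolar algebras}

Let $F$ be a non-zero cubic form on a vector space $E$. The symmetric algebra
$S$ of $E$ acts on polynomials on $E$ by differentiation. The \emph{apolar
algebra} $\Apolar(F)$ is the quotient of $S$ by the annihilator of $F$. It is a
graded Gorenstein algebra with socle in degree three. Conversely, a graded
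Gorenstein algebra generated by its degree one part $E$, with socle in degree
three, is the apolar algebra of the form $x\mapsto x^3$ (see \cite{IK}). Under our
assumption on $k$, differentiation identifies the dual of $S_i$ with the forms of
degree $i$ for $i\le 4$.

\subsection{Smoothability}

Smoothability is a closed condition in finite flat families, and it is preserved
by products and tensor products. Algebras defined by monomials are smoothable
(see \cite{CEVV}); this applies to $k\oplus N$ with $N^2=0$. Every Gorenstein
algebra of dimension at most $13$ is smoothable by a theorem of G.~Casnati,
J.~Jelisiejew and R.~Notari \cite{CJN}.

For an $A$-module $N$ we write $A\ltimes N$ for the algebra $A\oplus N$ with
$N^2=0$, and we put $A^*=\Hom_k(A,k)$. The next lemma is well known.

\begin{lem}\label{lem:smoothable}
Let $A$ be a smoothable algebra.
\begin{enumerate}
\item The algebra $A\ltimes (A^*)^{\oplus r}$ is smoothable for every $r$.
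\item If $A\neq k$ is local and Gorenstein, then its quotient by the socle is
smoothable.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smoothing $\mathcal{A}$ of $A$ over a smooth curve. The family
$\mathcal{A}\ltimes(\mathcal{A}^\vee)^{\oplus r}$ is flat, and its general fiber
is a product of copies of $k\ltimes k^r$. This proves 1.

After a base change, the smoothing is a disjoint union of sections away from the
special point. Discard one section and take the flat limit of the others. The
limit is the quotient of $A$ by a one-dimensional ideal, and under the
assumptions of 2 the socle is the only such ideal.
\end{proof}

\subsection{A chart of the Hilbert scheme}\label{ss:chart}

Let $S=k[x_1,\dots,x_a,y_1,\dots,y_b]$, graded by $\deg x_i=1$ and $\deg y_j=0$,
and let $E$ be the span of the $x_i$. The variables $y_j$ are needed only for
Proposition~\ref{prop:coefficients}. When they are absent we call the grading
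\emph{standard}.

Fix a homogeneous ideal $I$ of finite colength and put $A=S/I$. Let $\cB$ be the
basis of $A$ formed by the monomials outside some initial ideal of $I$. Let
$\Hilb$ be the Hilbert scheme of ideals of $S$ of colength $\dim_k A$. Its
tangent space at $I$ is the graded space $\Hom_S(I,A)$.

The ideals $J$ for which $\cB$ is a basis of $S/J$ form an affine open subscheme
$H\subseteq\Hilb$ (see \cite[Chap~18]{MS}). For homogeneous $f\in I$ write
\[
f\equiv\sum_{b\in\cB}\gamma(f,b)\,b \pmod J .
\]
The functions $\gamma(f,b)$ vanish at the point $I$ and generate the coordinate
ring of $H$. Rescaling the $x_i$ makes this ring $\mathbb{Z}$-graded, with
$\gamma(f,b)$ homogeneous of \emph{weight} $\deg f-\deg b$.

\section{Liftings and stiff algebras}\label{sec:liftings}

We keep the notation of Subsection~\ref{ss:chart}.

\subsection{Liftings and translations}

A \emph{lifting} of $I$ is an ideal $J$ with $\topf(J)=I$. Let $\Sigma\subseteq
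H$ be the subscheme defined by all $\gamma(f,b)$ of weight at most zero. Since
$J$ and $\topf(J)$ have the same colength, the $k$-points of $\Sigma$ are exactly
the liftings of $I$. The coordinate ring of $\Sigma$ is generated by elements of
positive weight, and the tangent space to $\Sigma$ at $I$ is $\Hom_S(I,A)_{<0}$.

Let $Y$ be the span of the elements of degree zero in $\cB$; thus $Y=k$ for the
standard grading. The additive group $G=\Hom_k(E,Y)$ acts on $S$ by the
\emph{translations} $x_i\mapsto x_i+c(x_i)$, $y_j\mapsto y_j$. It acts on $\Hilb$
and takes liftings to liftings. Put $\partial_c=\sum c(x_i)\,\partial/\partial
x_i$ and define
\[
\delta\colon G\to\Hom_S(I,A)_{-1},\qquad \delta(c)(f)=\partial_c f \bmod I .
\]

Assume from now on that $\delta$ is injective. Let $J$ be a lifting, let $f\in I$
be homogeneous, and choose $f+f'+\cdots\in J$, where $f'$ is homogeneous of degree
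$\deg f-1$ and the dots have lower degree. The class of $f'$ in $A$ is recorded by
the functions $\gamma(f,b)$ of weight one, and translation by $c$ adds
$\delta(c)(f)$ to it. Hence we can choose a morphism $\sigma\colon H\to G$, whose
components are linear combinations of the $\gamma(f,b)$ of weight one, such that
\begin{equation}\label{eq:slice}
\sigma(cJ)=\sigma(J)+c\qquad\text{for all liftings $J$ and all $c\in G$.}
\end{equation}
We set $H'=\sigma^{-1}(0)$ and $\Sigma'=\Sigma\cap H'$.

\begin{lem}\label{lem:tnt}
If $\delta$ is an isomorphism onto $\Hom_S(I,A)_{<0}$, then every lifting of $I$
is a translate of $I$.
\end{lem}

\begin{proof}
By \eqref{eq:slice} the tangent space to $\Sigma'$ at $I$ is zero. The coordinate
ring of $\Sigma'$ is generated in positive weights, so it equals $k$ by the graded
Nakayama lemma. By \eqref{eq:slice} again, each lifting has a translate in
$\Sigma'$.
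\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\delta$ is injective and every lifting of $I$ is a translate of
$I$. Then for all $J$ in a neighbourhood of $I$ in $\Hilb$, the algebra $S/J$ has
a nilpotent ideal $\mathfrak{n}$ such that
\[
\dim_k\mathfrak{n}^i/\mathfrak{n}^{i+1}=\dim_k (S/I)_i\qquad\text{for all }
i\geq 0.
\]
\end{prop}

\begin{proof}
We first treat $J\in H'$. Let $\mathcal{O}$ be the coordinate ring of $H'$ and
$\mathfrak{m}$ the ideal of the point $I$. Let
$\mathfrak{a}\subseteq\mathfrak{m}$ be the ideal of $\Sigma'$; it is generated
by homogeneous elements of weight at most zero. By the assumption and
\eqref{eq:slice}, the only $k$-point of $\Sigma'$ is $I$, so the radical of
$\mathfrak{a}$ is $\mathfrak{m}$.

Choose finitely many of the $\gamma(f,b)$ which generate $\mathcal{O}$, and let
$u_1,\dots,u_r$ be those of positive weight. Take $D>0$ so large that each
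monomial in the $u_i$ of weight at least $D$ lies in $\mathfrak{a}$. Let $K$ be
the ideal generated by all homogeneous elements of weight at least $D$. It is
generated by the monomials just mentioned. Such a monomial can be written as
$\sum a_jh_j$ with $a_j\in\mathfrak{a}$ of weight at most zero and $h_j$ of
weight at least $D$. Thus $K\subseteq\mathfrak{m}K$, and $K_\mathfrak{m}=0$ by
Nakayama's lemma. Since $u_i^D\in K$, all functions of positive weight are
nilpotent on some neighbourhood $\mathcal{U}$ of $I$ in $H'$.

Let $J$ be a $k$-point of $\mathcal{U}$. Modulo $J$, each homogeneous polynomial
of degree $i$ is a combination of elements of $\cB$ of degree at least $i$.
Therefore these elements form a basis of $\mathfrak{n}^i$, where $\mathfrak{n}$
is the ideal of $S/J$ generated by $E$. This proves the claim on $\mathcal{U}$.

Finally, consider the map $(c,J)\mapsto(\sigma(cJ),J)$ from a neighbourhood of
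$(0,I)$ in $G\times\Hilb$ to $G\times\Hilb$. It is a morphism of smooth schemes
over $\Hilb$, and by \eqref{eq:slice} it is the identity on the fiber over $I$.
So it is \'etale, hence open, near $(0,I)$. It follows that every $J$ close to
$I$ has a translate in $\mathcal{U}$.
\end{proof}

\begin{defn}\label{def:stiff}
Let the grading be standard. We call $A=S/I$ \emph{stiff} if
\begin{enumerate}
\item $\delta$ is injective,
\item $\Hom_S(I,A)_j=0$ for $j\le-2$,
\item every lifting of $I$ is a translate of $I$.
\end{enumerate}
We say that $A$ has \emph{trivial negative tangents} (compare \cite{Jelem}) if
$\delta$ is an isomorphism onto $\Hom_S(I,A)_{<0}$.
\end{defn}

By Lemma~\ref{lem:tnt}, an algebra with trivial negative tangents is stiff.

\begin{cor}\label{cor:keeps}
A stiff algebra keeps its Hilbert function.
\end{cor}

\begin{proof}
Given a finite flat family with fiber $A$, lift the generators of $A$ to it.
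Near that fiber this defines a morphism to $\Hilb$, and
Proposition~\ref{prop:criterion} applies. The ideal $\mathfrak{n}$ is nilpotent
of codimension one, so it is the unique maximal ideal.
\end{proof}

\subsection{Tensor products}

Let $A=S/I$ and $A'=S'/I'$. Restriction to $I$ and to $I'$ gives an injection
\begin{equation}\label{eq:kunneth}
\Hom_{S\otimes S'}\big((I,I'),A\otimes A'\big)\hookrightarrow
\big(\Hom_S(I,A)\otimes A'\big)\oplus\big(A\otimes\Hom_{S'}(I',A')\big),
\end{equation}
which respects the gradings of both factors.

\begin{prop}\label{prop:product}
If $A$ and $A'$ are stiff, then so is $A\otimes A'$.
\end{prop}

\begin{proof}
Condition 1 is clear and Condition 2 follows from \eqref{eq:kunneth}. For
Condition 3, form $\Sigma$ for the ideal $(I,I')$, using the products $bb'$ of
basis monomials of $A$ and $A'$. Its coordinate ring is bigraded, and by the
graded Nakayama lemma it is generated by bihomogeneous lifts of a basis of the
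cotangent space. By \eqref{eq:kunneth} and Condition 2, the tangent space embeds
into $\Hom_S(I,A)_{-1}\oplus\Hom_{S'}(I',A')_{-1}$. So the ring is generated in
biweights $(1,0)$ and $(0,1)$.

For homogeneous $f\in I$ and $b'\neq 1$, the second entry of the biweight of
$\gamma(f,bb')$ is negative. Hence this function is zero on $\Sigma$.
Consequently, if $J$ is a lifting of $(I,I')$, then $J\cap S$ is a lifting of
$I$, and thus a translate of $I$. Likewise $J\cap S'$ is a translate of $I'$.
So $J$ contains a translate of $(I,I')$, and they are equal because their
colengths agree.
\end{proof}

\begin{prop}\label{prop:coefficients}
If $A\neq k$ has trivial negative tangents and $R\neq0$ is a finite algebra,
then $A\otimes R$ is not smoothable.
\end{prop}

\begin{proof}
Present $R$ by variables of degree zero, so that $Y\cong R$ and $G\cong
E^*\otimes R$. The part of negative degree of the right hand side of
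\eqref{eq:kunneth} is $\Hom_S(I,A)_{<0}\otimes R\cong E^*\otimes R$, and $G$ maps
isomorphically onto it. Hence Lemma~\ref{lem:tnt} and
Proposition~\ref{prop:criterion} apply to $A\otimes R$. Every nearby algebra has
a non-zero nilpotent ideal, so it is not reduced.
\end{proof}

\subsection{Zero products}

For the rest of the paper the grading is standard and $I$ contains no linear
forms.

\begin{defn}
A linear map $\varphi\colon I_2\to E$ is \emph{balanced} if
\begin{equation}\label{eq:balanced}
z\cdot\varphi(x\cdot y)\equiv y\cdot\varphi(x\cdot z)\pmod{I_2}
\end{equation}
for all $x,y,z\in E$ such that $x\cdot y$ and $x\cdot z$ lie in $I_2$. We say
that $I_2$ \emph{has enough zero products} if
\begin{enumerate}
\item[(a)] $I_2$ is spanned by products $x\cdot y\in I_2$ for which there is
$z\notin ky$ with $x\cdot z\in I_2$, and
\item[(b)] each balanced map equals $\partial_c$ for a unique $c\in E^*$.
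\end{enumerate}
\end{defn}

\begin{prop}\label{prop:zero}
Suppose that $I$ is generated by $I_2$ and that $I_2$ has enough zero products.
\begin{enumerate}
\item The algebra $A=S/I$ has trivial negative tangents.
\item If $A$ is Gorenstein with socle in degree three, then its quotient
$\Abar=S/\Ibar$ by the socle is stiff.
\end{enumerate}
\end{prop}

\begin{proof}
Observe first that, by (a), a linear map $\kappa\colon I_2\to k$ is zero as soon
as
\begin{equation}\label{eq:kappa}
\kappa(x\cdot y)\,z=\kappa(x\cdot z)\,y\qquad\text{whenever } x\cdot y,\ x\cdot
z\in I_2 .
\end{equation}

1. A homomorphism $I\to A$ is determined by its values on $I_2$, and it respects
the syzygy $z\cdot(x\cdot y)=y\cdot(x\cdot z)$. In degree $-1$ it is therefore
balanced, so it is $\delta(c)$ for a unique $c$. In degree $-2$ it satisfies
\eqref{eq:kappa}, so it is zero. In lower degrees it is zero for degree reasons.

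2. We have $\Ibar_2=I_2$, so $\delta$ is injective for $\Ibar$. A homomorphism
$\Ibar\to\Abar$ of degree at most $-2$ vanishes on $I$, as above. It then maps
the one-dimensional module $\Ibar/I$, which lies in degree three, to the socle of
$\Abar$. This socle lies in degree two, because a linear form in it would be in
the socle of $A$. So the homomorphism is zero.

Let $J$ be a lifting of $\Ibar$. It has no non-zero element of degree at most
one. Hence there are unique linear maps $\varphi\colon I_2\to E$ and
$\kappa\colon I_2\to k$ with $q+\varphi(q)+\kappa(q)\in J$ for all $q\in I_2$. If
$x\cdot y$ and $x\cdot z$ lie in $I_2$, then
\begin{equation}\label{eq:inJ}
z\cdot\varphi(x\cdot y)-y\cdot\varphi(x\cdot z)+\kappa(x\cdot y)\,z-\kappa(x\cdot
z)\,y\in J .
\end{equation}
The quadratic part of this element lies in $I_2$, so $\varphi$ is balanced and
$\varphi=\partial_c$. After translating $J$ by $-c$ we have $\varphi=0$. Now
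\eqref{eq:inJ} gives \eqref{eq:kappa}, whence $\kappa=0$ and $J\supseteq I$. The
ideal $J/I$ of $A$ is one-dimensional, so it is the socle, and $J=\Ibar$.
\end{proof}

\section{The trace cubic}\label{sec:trace}

In this section $n\geq3$, and $E$ is the space of all $n\times n$ matrices or the
space of symmetric ones. We write $e$ for the identity matrix, $F=\tr(X^3)$ and
$S/I=\Apolar(F)$. Differentiating $F$ along $x$ and $y$ gives $3\tr((x\circ
y)X)$. The trace form on $E$ is non-degenerate, so
\[
I_2=\ker\big(S_2\to E,\quad x\cdot y\mapsto x\circ y\big).
\]
By a \emph{projector} we mean an idempotent of rank one in $E$. For a projector
$p$ put
\[
E_p=\{y\in E\mid py=yp=0\},
\]
so that $p\cdot E_p\subseteq I_2$. Projectors $p$, $q$ are \emph{orthogonal} if
$q\in E_p$.

We shall use the identity
\begin{equation}\label{eq:assoc}
z\circ(y\circ a)-y\circ(z\circ a)=[[z,y],a]
\end{equation}
together with the following remark.

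\begin{remark}\label{rem:comm}
Let $E'$ be the space of all, or of all symmetric, matrices of some size at least
two. The commutators $[z,y]$ of elements of $E'$ include all matrix units
$e_{ij}$ with $i\neq j$ in the first case, and all $e_{ij}-e_{ji}$ in the second.
Hence no non-zero row or column is annihilated by all these commutators, and an
element of $E'$ which commutes with all of them is scalar.
\end{remark}

\subsection{The apolar ideal}

The first part of the next lemma is a version of the fact that matrix algebras
are determined by their zero Jordan products (see \cite{BGS}).

\begin{lem}\label{lem:generators}
The space $I_2$ is spanned by the products $p\cdot q$ of orthogonal projectors,
and it generates $I$.
\end{lem}

\begin{proof}
Let $N\subseteq I_2$ be the span of these products. If $x\in E$ has distinct
eigenvalues $\lambda_i$, then $x=\sum\lambda_ip_i$ and $e=\sum p_i$ for pairwise
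orthogonal projectors $p_i$; they lie in $E$ since they are polynomials in $x$.
With $x^2$ denoting the matrix square, we get
\[
x\cdot x-e\cdot x^2=\sum_{i\neq j}(\lambda_i\lambda_j-\lambda_j^2)\,p_i\cdot
p_j\in N .
\]
By density the left hand side lies in $N$ for all $x$, so $S_2=N+e\cdot E$. As
$e\circ y=2y$, the space $e\cdot E$ meets $I_2$ trivially. Thus $N=I_2$.

A cubic annihilated by $I_2$ corresponds to a symmetric trilinear form which can
be written as $T(x,y,z)=g(x\circ y,z)$ with $g$ bilinear. We have
$2g(y,z)=T(e,y,z)=g(y\circ z,e)$. So there is $a\in E$ with
$T(x,y,z)=\tr\big(a\,((x\circ y)\circ z)\big)$. Symmetry in $y,z$ and
\eqref{eq:assoc} give
\[
0=\tr\big(a\,[[z,y],x]\big)=\tr\big([a,[z,y]]\,x\big)\qquad\text{for all }
x,y,z\in E .
\]
Since $[a,[z,y]]\in E$, it is zero, and $a$ is scalar by Remark~\ref{rem:comm}.
Hence the cubic is a multiple of $F$, and $(I_2)$ agrees with $I$ in degree
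three.

If a non-zero quartic were annihilated by $I_2$, all its first derivatives would
be multiples of $F$. It would then be a power of a linear form, and so would $F$,
which is false. Thus $(I_2)$ contains $S_4$.
\end{proof}

\subsection{Balanced maps}

Fix a balanced map $\varphi\colon I_2\to E$.

\begin{lem}\label{lem:local}
For each projector $p$ there are a scalar $c(p)$ and a linear form $c_p$ on $E_p$
such that
\begin{equation}\label{eq:local}
\varphi(p\cdot y)=c(p)\,y+c_p(y)\,p\qquad\text{for all } y\in E_p .
\end{equation}
Moreover $c_p(q)=c(q)$ for every projector $q\in E_p$.
\end{lem}

\begin{proof}
After a conjugation, orthogonal in the symmetric case, we may assume
$p=e_{nn}$. Then $E_p$ is the space of all, or of all symmetric, matrices of size
$n-1\geq2$, with identity $e'=e-p$. For $y\in E_p$ write in block form
\[
\varphi(p\cdot y)=\begin{pmatrix}\psi_1(y)&\psi_2(y)\\
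\psi_3(y)&\psi_4(y)\end{pmatrix}.
\]
Condition \eqref{eq:balanced} says that $z\circ\psi_1(y)$, $z\psi_2(y)$ and
$\psi_3(y)z$ are symmetric in $y,z\in E_p$. Taking $z=e'$ we obtain
\[
2\psi_1(y)=y\circ\psi_1(e'),\qquad\psi_2(y)=y\,\psi_2(e'),\qquad
\psi_3(y)=\psi_3(e')\,y .
\]
Substitute this back and use \eqref{eq:assoc}. For all $y,z\in E_p$ we get
\[
[[z,y],\psi_1(e')]=0,\qquad[z,y]\,\psi_2(e')=0,\qquad\psi_3(e')\,[z,y]=0 .
\]
By Remark~\ref{rem:comm} we have $\psi_2=\psi_3=0$ and $\psi_1(e')=c(p)e'$ for a
scalar $c(p)$. This is \eqref{eq:local}, with $c_p=\psi_4$. The last claim follows
by comparing the coefficients of $p$ in $\varphi(p\cdot q)=\varphi(q\cdot p)$.
\end{proof}

The next lemma is the analogue of Gleason's theorem mentioned in the
introduction. It is much easier than that theorem, because our function is
regular from the outset.

\begin{lem}\label{lem:gleason}
The function $p\mapsto c(p)$ is the restriction of a linear form on $E$.
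\end{lem}

\begin{proof}
For fixed $w\in E$ put $y=(e-p)w(e-p)\in E_p$. By \eqref{eq:local},
\[
c(p)\tr(y)=\tr\big((e-p)\,\varphi(p\cdot y)\big).
\]
Near any given projector we can choose $w$ with $\tr(y)\neq0$. So $c$ is a
regular function on the variety of projectors.

Parameterise the elements of $E$ of rank at most one by an affine space $P$,
writing $x=v\alpha$ in the general case and $x=vv^{T}$ in the symmetric case. The
function $\tau=\tr(x)$ is an irreducible quadric on $P$, since $n\geq3$. Where
$\tau\neq0$ the matrix $x/\tau$ is a projector, and
\[
f=\tau\,c(x/\tau)
\]
is regular. Write $f=g/\tau^r$ with $g$ a polynomial and $r\geq0$ minimal.
Suppose that $r>0$. Then there is a point of $P$ with $\tau=0$, $g\neq0$ and
$v\neq0$. We construct a line through this point on which $\tau$ is not
identically zero and $x$ stays in a single space $E_p$.

In the general case choose a row $\alpha'$ with $\alpha'v=1$ and take the line
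$(v,\alpha+t\alpha')$. Since $n\geq3$, there is a column $u\neq0$ with $\alpha
u=\alpha'u=0$. It is independent of $v$, so some row $\beta$ satisfies $\beta
u=1$ and $\beta v=0$. Put $p=u\beta$.

In the symmetric case choose $v'$ with $v^Tv'=1$ and take the line $v+tv'$. The
plane spanned by $v,v'$ is non-degenerate, so its orthogonal complement contains
a vector $u$ with $u^Tu=1$. Put $p=uu^T$.

By Lemma~\ref{lem:local}, on this line $f$ agrees with the polynomial $c_p(x)$
wherever $\tau\neq0$. Hence $g=\tau^rc_p(x)$ on the whole line, which contradicts
$g\neq0$ at $t=0$.

So $f$ is a polynomial. By its definition it is homogeneous of bidegree $(1,1)$
in $(v,\alpha)$, or of degree two in $v$. In both cases it is a linear function
of $x$.
\end{proof}

\begin{thm}\label{thm:trace}
For $n\geq3$ the algebras $A_n$ and $A_n^s$ have trivial negative tangents, and
the algebras $\Abar_n$ and $\Abar{}^s_n$ are stiff.
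\end{thm}

\begin{proof}
We check the assumptions of Proposition~\ref{prop:zero}. By
Lemma~\ref{lem:generators} the ideal $I$ is generated by $I_2$, and (a) holds
because $\dim E_p\geq2$. Let $\varphi$ be balanced. By Lemmas~\ref{lem:local}
and~\ref{lem:gleason} there is $c\in E^*$ such that
\[
\varphi(p\cdot q)=c(p)\,q+c(q)\,p=\partial_c(p\cdot q)
\]
for all orthogonal projectors $p,q$. These products span $I_2$, so
$\varphi=\partial_c$. The formula determines $c$ on projectors, which span $E$.
This proves (b).
\end{proof}

\section{Rectangular matrix multiplication}\label{sec:rect}

In this section $l,m,n\geq2$, and
\[
U=\Mat_{l\times m},\qquad V=\Mat_{m\times n},\qquad W=\Mat_{n\times l}.
\]
Let $K_{UV}$ be the kernel of the multiplication map $U\otimes V\to\Mat_{l\times
n}$. This map contracts the two middle factors of $k^l\otimes(k^m)^*\otimes
k^m\otimes(k^n)^*$. Traceless matrices are spanned by traceless matrices of rank
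one, so $K_{UV}$ is spanned by the products $x\cdot z$ with $x\in U$, $z\in V$ and
$xz=0$. We define $K_{VW}$ and $K_{WU}$ by cyclic symmetry.

\begin{lem}\label{lem:quadrics}
The ideals of $B_{l,m,n}$ and $C_{l,m,n}$ are generated by their quadrics, which
are respectively
\[
Q_B=S^2U\oplus S^2V\oplus K_{UV},\qquad
Q_C=S^2U\oplus S^2V\oplus S^2W\oplus K_{UV}\oplus K_{VW}\oplus K_{WU}.
\]
\end{lem}

\begin{proof}
The description of the quadrics is immediate from the definitions. A monomial
with two factors from the same one of $U$, $V$, $W$ lies in the ideal they
generate. This settles $B_{l,m,n}$, and for $C_{l,m,n}$ it leaves only
\[
U\otimes V\otimes W\cong\Mat_{l\times l}\otimes\Mat_{m\times m}\otimes
\Mat_{n\times n}
\]
in degrees above two. Here the three kernels kill the traceless parts of the
three factors. The quotient is one-dimensional, as required.
\end{proof}

\begin{lem}\label{lem:vanish}
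Let $N$, $N'$ be finite-dimensional vector spaces and $r\geq2$. Let
$\psi\colon\Hom(N,k^r)\to\Hom(N',N)$ be a linear map with $y'\psi(y)=y\psi(y')$
for all $y,y'$. Then $\psi=0$.
\end{lem}

\begin{proof}
Take $y=u\beta$ and $y'=u'\beta'$ with $u,u'\in k^r$ independent. The images of
the two sides lie in $ku'$ and $ku$, so both sides vanish. As $\beta'$ is
arbitrary, $\psi(y)=0$. Maps of rank one span $\Hom(N,k^r)$.
\end{proof}

We shall also use the transposed form of this lemma.

\begin{prop}\label{prop:B}
Each balanced map $\varphi\colon Q_B\to U\oplus V$ equals $\partial_c$ for a
unique $c\in(U\oplus V)^*$.
\end{prop}

\begin{proof}
Uniqueness follows from $\partial_c(x\cdot x)=2c(x)x$. Let $\varphi_U$,
$\varphi_V$ be the components of $\varphi$. For $x,y,y'\in U$, condition
\eqref{eq:balanced} reads $y'\varphi_V(x\cdot y)=y\varphi_V(x\cdot y')$. So
$\varphi_V$ vanishes on $S^2U$ by Lemma~\ref{lem:vanish}. Put
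$\mu(x,y)=\varphi(x\cdot y)\in U$ for $x,y\in U$. Condition \eqref{eq:balanced}
also gives
\begin{equation}\label{eq:mixed}
\mu(x,y)\,z=y\,\varphi_V(x\cdot z)\qquad\text{for } x,y\in U,\ z\in V \text{ with
} xz=0 .
\end{equation}

Fix $0\neq v\in k^m$ and let $U_v=\{x\in U\mid xv=0\}=\Hom(k^m/kv,k^l)$. Use
\eqref{eq:mixed} for the matrix $z$ whose first column is $v$ and whose other
columns are zero. We obtain a linear map $P_v\colon U_v\to k^m$ with
$\mu(x,y)v=yP_v(x)$ for $x\in U_v$ and $y\in U$. Since $\mu$ is symmetric,
$yP_v(x)=xP_v(y)$ for $x,y\in U_v$. By Lemma~\ref{lem:vanish} the map $P_v$ is
zero modulo $kv$. Thus there is a linear form $c_v$ on $U_v$ such that
\begin{equation}\label{eq:cv}
\mu(x,y)\,v=c_v(x)\,yv\qquad\text{for } x\in U_v,\ y\in U .
\end{equation}

Let $x=u\beta$ have rank one. Comparing \eqref{eq:cv} for $v$, $v'$ and $v+v'$
shows that $c_v(x)$ does not depend on the non-zero vector $v\in\ker\beta$. Call
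it $c(u\beta)$. It is linear in $u$, and we claim that it is linear in $\beta$.
Let $\beta_1,\beta_2$ be independent rows and choose columns $v_1,v_2$ dual to
them. Apply \eqref{eq:cv} with
\[
\beta=s\beta_1+t\beta_2,\qquad v=tv_1-sv_2,
\]
first for $y=u\beta_1$ and then for $y=u\beta_2$. We find that
$t\,c(u\beta)=q_1(s,t)$ and $s\,c(u\beta)=q_2(s,t)$ for quadratic forms $q_1$,
$q_2$. Then $sq_1=tq_2$, so $c(u\beta)$ is linear in $(s,t)$, as claimed. Hence
$c$ extends to a linear form on $U$; extend it by zero on $V$.

Replace $\varphi$ by the balanced map $\varphi-\partial_c$. By \eqref{eq:cv} and
symmetry, $\mu(u\beta,u'\beta')$ now annihilates $\ker\beta+\ker\beta'$. So it is
zero when $\beta,\beta'$ are independent, and $\mu=0$ by density and bilinearity.
By \eqref{eq:mixed}, $\varphi_V$ vanishes on $K_{UV}$.

The transposed argument gives a form $c'$, zero on $U$, such that after
subtracting $\partial_{c'}$ the map $\varphi$ vanishes on $S^2V$ and $\varphi_U$
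vanishes on $K_{UV}$. This subtraction changes neither $\varphi$ on $S^2U$ nor
$\varphi_V$ on $K_{UV}$. So what remains is zero.
\end{proof}

\begin{prop}\label{prop:C}
Each balanced map $\varphi\colon Q_C\to U\oplus V\oplus W$ equals $\partial_c$
for a unique linear form $c$.
\end{prop}

\begin{proof}
We first show that the component $\varphi_W$ vanishes on $Q_B\subseteq Q_C$. The
degree two part of $C_{l,m,n}$ is the direct sum of the spaces of matrix products
$UV$, $VW$ and $WU$. For $x,y,y'\in U$, the $WU$-component of \eqref{eq:balanced}
is $\varphi_W(x\cdot y)y'=\varphi_W(x\cdot y')y$. As $m\geq2$, the transposed
Lemma~\ref{lem:vanish} gives $\varphi_W(S^2U)=0$. In the same way the
$VW$-component gives $\varphi_W(S^2V)=0$. For $x,y\in U$ and $z\in V$ with $xz=0$,
the $WU$-component of \eqref{eq:balanced} is $\varphi_W(x\cdot z)y=0$. Hence
$\varphi_W(K_{UV})=0$.

So $\varphi$ restricts to a balanced map $Q_B\to U\oplus V$, which by
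Proposition~\ref{prop:B} is given by a linear form on $U\oplus V$. By cyclic
symmetry we also get forms on $V\oplus W$ and $W\oplus U$. They agree on the
common summands, being determined there by the values $\varphi(x\cdot x)$.
Together they define the required $c$.
\end{proof}

\begin{thm}\label{thm:rect}
For $l,m,n\geq2$ the algebras $B_{l,m,n}$ and $C_{l,m,n}$ have trivial negative
tangents.
\end{thm}

\begin{proof}
Both $Q_B$ and $Q_C$ are spanned by products $x\cdot y$ with $x$ in one of $U$,
$V$, $W$, and the product of $x$ with that whole space lies in the ideal. This
gives (a), while (b) is Propositions~\ref{prop:B} and~\ref{prop:C}. Now apply
Lemma~\ref{lem:quadrics} and Proposition~\ref{prop:zero}.
\end{proof}

\section{Proofs of the main theorems and comments}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{main:A}]
For $n\geq3$ the four algebras are stiff by Theorem~\ref{thm:trace}, so they keep
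their Hilbert functions by Corollary~\ref{cor:keeps}. In particular they are not
smoothable.

For $n\le2$ the algebras $A_n$ and $A_n^s$ are Gorenstein of dimension at most
$10$, hence smoothable by \cite{CJN}. Their quotients by the socle are smoothable
by Lemma~\ref{lem:smoothable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
For $l,m,n\geq2$ use Theorem~\ref{thm:rect} and Corollary~\ref{cor:keeps}.

Suppose that $\min(l,m,n)=1$. Put $B=B_{l,m,n}$ and define $U$, $V$, $W$ as in
Section~\ref{sec:rect}. If $m=1$, then $B=(k\ltimes U)\otimes(k\ltimes V)$, which
is smoothable. If $n=1$, then $B=R\ltimes(R^*)^{\oplus l}$ with $R=k\ltimes V$,
and Lemma~\ref{lem:smoothable} applies. The case $l=1$ follows by transposition.

Next, grade the Gorenstein algebra $B\ltimes B^*$ so that its socle lies in
degree three. Its degree one part is $U\oplus V\oplus W$, and this generates it
because the socle of $B$ is concentrated in degree two. The cube of $(x,y,z)$ is
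$6\tr(xyz)$. Hence $C_{l,m,n}\cong B\ltimes B^*$, which is smoothable by
Lemma~\ref{lem:smoothable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
All the factors are stiff by Theorems~\ref{thm:trace} and~\ref{thm:rect}. So the
first claim follows from Proposition~\ref{prop:product} and
Corollary~\ref{cor:keeps}. The algebras in the second claim have trivial negative
tangents, and Proposition~\ref{prop:coefficients} applies.
\end{proof}

\begin{remark}
For $n\geq3$ the algebra $\Abar_n$ does not have trivial negative tangents.
Sending $\Ibar/I$ to any element of degree two defines a tangent vector of degree
$-1$, and this gives $n^2$ directions beyond the translations. The same
phenomenon underlies the non-reduced points found in \cite{Szach} and
\cite{Oszer}. It is the reason for working with liftings in
Definition~\ref{def:stiff}. It also prevents us from applying
Proposition~\ref{prop:coefficients}: we do not know whether $\Abar_n\otimes R$ is
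non-smoothable for every $R\neq 0$.
\end{remark}

\begin{remark}
Our results concern the algebras themselves and their tensor products, not larger
algebras which surject onto them. By \cite[Thm~5.9]{FJM}, a graded algebra of
socle degree two becomes smoothable after adjoining enough new generators with
zero products, and border rank bounds the number needed. Whether $\Abar_n$ is a
quotient of a smoothable algebra of dimension $n^{2+o(1)}$, which would again give
$\omega=2$, is not decided here.
\end{remark}

\end{document}
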